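\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\Ji}{J}
\DeclareMathOperator{\Dn}{Dn}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\es}{\varnothing}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\set}[1]{\{#1\}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[A short proof for minimal representations]
{Minimal representations by principal congruences:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite lattice $L$ is a minimal representation of a finite distributive
lattice $D$ if $\Con L \cong D$ and every principal congruence of $L$, other
than the two bounds, is join-irreducible. G.~Gr\"atzer and H.~Lakser proved
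that such an $L$ exists exactly when $D$ has at most two dual atoms.

We give a short, self-contained proof of this theorem, including the bound $10$
on the length of $L$. It uses one explicit lattice of triples of sets, whose
congruences can be read off from the formula for the join.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
In a finite lattice $L$, the congruences $\zero$ and $\one$ and the
join-irreducible congruences are always principal. If there are no other
principal congruences and $\Con L \cong D$, then $L$ is a \emph{minimal
representation} of~$D$. The problem of deciding which finite distributive
lattices have one goes back to G.~Gr\"atzer~\cite{G13}.

\subsection{Two illustrations}
The three-element chain is a minimal representation of the four-element Boolean
lattice. The four-element chain represents the eight-element Boolean lattice,
but not minimally: its intervals of length $2$ generate join-reducible
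congruences other than $\one$.

The pentagon $\set{o,a,b,c,i}$, with $o<a<b<i$, is also a minimal
representation. It has two maximal join-irreducible congruences, $\con(o,a)$
and $\con(o,c)$, and one more, $\con(a,b)$, lying under both. The difficulty of
the problem is to accommodate an arbitrary ordered set under two maximal
elements, part of it shared and part of it not.

\subsection{The result}
We reprove the theorem of G.~Gr\"atzer and H.~Lakser~\cite{GL19}.

\begin{theorem}\label{T:main}
A finite distributive lattice has a minimal representation if and only if the
number of its dual atoms is at most two.
\end{theorem}

We state the two directions separately, adding the bound on the length that
was noted in \cite{GL19}.

\begin{theorem}\label{T:parts}
For a finite distributive lattice $D$, the following hold.
\begin{enumerate}
\item[\textup{(i)}] If $D$ has at most two dual atoms, then it has a minimal
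representation of length at most $10$.
\item[\textup{(ii)}] If $D$ has at least three dual atoms, then it has no
minimal representation.
\end{enumerate}
\end{theorem}

Section~\ref{S:three} proves (ii). For (i), we construct a lattice in
Section~\ref{S:construction}, find its congruences in
Section~\ref{S:congruences}, and take a quotient in Section~\ref{S:proof}.

\subsection{Related results}
The only earlier proof we know is that of \cite{GL19}, on which Chapter~23 of
\cite{CFL3} is based. It imports the case of one dual atom from
G.~Gr\"atzer \cite{G13} and~\cite{G17}. For two dual atoms, it forms the glued
sum of two such lattices and identifies their shared congruences one at a time
by attaching bridges. This requires a study of the congruences of one-point
extensions, the fusion and splitting of ordered sets, and an induction that
carries nine statements. We use none of these, and the case of one dual atom
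comes out of the same construction.

Several of our ingredients are old. Representing each element of an ordered set
by a prime interval, and each comparability by a small nonmodular
configuration, is the method of \cite{G13} and \cite{G17}. Closure systems were
used to represent congruence lattices by G.~Gr\"atzer and
E.\,T.~Schmidt~\cite{GS62}. The third component of our triples was suggested by
the doubling construction of A.~Day~\cite{Day}. Lemma~\ref{L:collapse} is an
instance of the standard description of congruences by join-irreducible
elements, see \cite[Chapter~II]{FJN}. Section~\ref{S:three} is a shortened form
of the corresponding argument in \cite{GL19}. What is new is the lattice of
Definition~\ref{D:L}, in which a shared congruence is built only once, so that
nothing has to be identified afterwards.

\subsection{Notation}
For an ordered set $P$, let $\Dn P$ be the lattice of its down-sets, and let
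$\dn H$ be the down-set generated by $H \subseteq P$. The ordered set of
nonzero join-irreducible elements of $D$ is $\Ji(D)$.

We take three textbook facts for granted, see \cite[Part~I]{CFL3}. First,
$D \cong \Dn \Ji(D)$ for a finite distributive lattice $D$. The
join-irreducible elements of $\Dn P$ are the sets $\dn p$, and the dual atoms
are the sets $P-\set{p}$ with $p$ maximal. Second, the join-irreducible
congruences of a finite lattice are the $\con(x,y)$ with $x \prec y$. Third,
$\Con(L/\theta)$ is naturally isomorphic to the interval $[\theta,\one]$ of
$\Con L$.

\section{Three or more dual atoms}\label{S:three}

\begin{proof}[Proof of Theorem~\ref{T:parts}\textup{(ii)}]
Let $L$ be a minimal representation of $D$, where $|D|>1$. Choose $x \in L$
maximal with $\con(0,x) \neq \one$. Then $x \neq 1$, so $x$ has an upper
cover~$y$, and
\[
   \one = \con(0,y) = \con(0,x) \vee \con(x,y).
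\]
The congruence $\con(x,y)$ is join-irreducible. Since $L$ is minimal,
$\con(0,x)$ is $\zero$ or join-irreducible. So $\Ji(D)$ is the union of at most
two sets of the form $\dn p$, and $D$ has at most two dual atoms.
\end{proof}

\section{Two dual atoms, the construction}\label{S:construction}

\subsection{Preliminaries}
In this section and the next, $P$ is a finite ordered set with exactly two
maximal elements, $p_0$ and $p_1$. Put
\[
   Q = P-\set{p_0,p_1}, \qquad
   Q_i = \set{\,q \in Q \mid q<p_i\,}, \qquad
   R = Q_0 \cap Q_1.
\]
Call $q \in Q$ \emph{isolated} if it is comparable with no other element
of~$Q$. We assume that
\begin{equation}\label{E:pad}
   \text{each of $R$ and $Q-R$ contains at least two isolated elements.}
\end{equation}
This assumption will be removed in Section~\ref{S:proof}.

A subset of $Q$ is \emph{small} if it is empty, a singleton, or a two-element
chain. The two sets $R$ and $Q$ are \emph{large}; by \eqref{E:pad}, they are
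distinct and not small. Subsets of small sets are small. So the small and the
large sets form a lattice $T$, of length at most $4$, in which the meet is
intersection. The join $X \vee X'$ is $X \cup X'$ if this set is small, and it
is the least large set containing $X \cup X'$ otherwise.

For $X_0,X_1 \in T$, define
\[
   C(X_0,X_1) =
   \set{\,q \in Q \mid q \in X_i \text{ for every $i$ with } q<p_i\,}.
\]
The map $C$ preserves componentwise intersections, hence it is isotone. Note
that
\begin{equation}\label{E:C}
   C(X,R) = X \cap Q_0, \qquad C(R,X) = X \cap Q_1, \qquad C(Q,Q)=Q.
\end{equation}

\subsection{The construction}

\begin{definition}\label{D:L}
Let $L$ consist of the triples $(X_0,X_1,Y)$, with $X_0,X_1 \in T$, such that
\begin{enumerate}
\item[(a)] if one of $X_0$, $X_1$ is small, then the other is a subset of $R$;
\item[(b)] $Y$ is a down-set of the ordered subset $C(X_0,X_1)$ of $Q$;
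\item[(c)] if $X_0$ and $X_1$ are both large, then $Y = C(X_0,X_1)$.
\end{enumerate}
Order $L$ by componentwise inclusion.
\end{definition}

The definition is symmetric in the indices $0$ and $1$. The component $X_i$
will account for $p_i$, and the component $Y$ for the elements of $Q$. If $X_0$
is small, then $Y \subseteq C(X_0,R) \subseteq X_0$ by (a), (b), and
\eqref{E:C}. So for every triple in $L$,
\begin{equation}\label{E:small}
   \text{if $X_0$ or $X_1$ is small, then $Y$ is small.}
\end{equation}

\subsection{$L$ is a lattice}

\begin{lemma}\label{L:lattice}
The ordered set $L$ is a lattice of length at most $10$. The meet is
componentwise intersection. The join of $(X_0,X_1,Y)$ and $(X_0',X_1',Y')$ is
$(Z_0,Z_1,W)$, where $Z_i = X_i \vee X_i'$ in $T$ and
\begin{equation}\label{E:join}
   W =
   \begin{cases}
      C(Z_0,Z_1) & \text{if $Z_0$ and $Z_1$ are both large,}\\
      C(Z_0,Z_1) \cap \dn(Y \cup Y') & \text{otherwise.}
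   \end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The set $X_i \cap X_i'$ is small exactly when $X_i$ or $X_i'$ is small, and $C$
preserves intersections. So (a)--(c) are preserved by componentwise
intersection.

If $Z_i$ is small, then so are $X_i$ and $X_i'$. Then
$X_{1-i},X_{1-i}' \subseteq R$, whence $Z_{1-i} \subseteq R$. Thus
$(Z_0,Z_1,W)$ satisfies (a), and it satisfies (b) and (c) by definition. It is
an upper bound of the two triples because $C$ is isotone. Any upper bound
$(Z_0',Z_1',W') \in L$ has $Z_i' \supseteq Z_i$ and $W' \supseteq Y \cup Y'$.
Hence $W' \supseteq W$, by (c) in the first case of \eqref{E:join} and by (b)
in the second.

Along a chain in $L$, each of $X_0$ and $X_1$ increases at most four times. At
any other step only $Y$ increases, and by (c) and \eqref{E:small}, it increases
to a set of at most two elements. This happens at most twice, so the length is
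at most $4+4+2$.
\end{proof}

\section{The congruences of $L$}\label{S:congruences}

\subsection{Points and colors}
We identify a triple $(X_0,X_1,Y)$ with the set
\[
   (X_0 \times \set{0}) \cup (X_1 \times \set{1}) \cup (Y \times \set{2}).
\]
The elements of $Q \times \set{0,1,2}$ are called \emph{points}. The points
$(x,0)$, $(x,1)$, $(x,2)$ get the \emph{colors} $p_0$, $p_1$, $x$,
respectively. Every element of $P$ is the color of some point.

For a point $e$, let $e^+$ be the least member of $L$ containing $e$, and let
$e^- = e^+ - \set{e}$. By (a), if $X_0 \nsubseteq R$, then $X_1 \supseteq R$.
Together with (b), this gives the following list of the elements $e^+$,
complete up to symmetry:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cc}
                        & x \in R                   & x \notin R\\ \hline
   e=(x,0),\ x \in Q    & (\set{x},\es,\es)         & (\set{x},R,\es)\\
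   e=(x,2),\ x \in Q_0  & (\set{x},\set{x},\set{x}) & (\set{x},R,\set{x})
\end{array}
\]
In all four cases, $e^- \in L$. A congruence $\gamma$ of $L$ \emph{collapses}
$e$ if $e^- \equiv e^+ \pmod{\gamma}$.

\begin{lemma}\label{L:collapse}
Let $\gamma \in \Con L$ and $u,v \in L$. Then $u \equiv v \pmod{\gamma}$ if and
only if $\gamma$ collapses every point that lies in exactly one of $u$ and $v$.
\end{lemma}

\begin{proof}
Since $u \equiv v$ holds exactly when both are congruent to $u \cap v$, we may
assume that $u \subset v$. If $u \equiv v$ and $e \in v-u$, then
$e^+ = e^+ \cap v \equiv e^+ \cap u \subseteq e^-$, so $e^- \equiv e^+$.

Conversely, let $\gamma$ collapse all the points of $v-u$. Choose $e \in v-u$
with $e^+$ minimal. Each $f \in e^-$ lies in $v$ and has $f^+ \subseteq e^-$,
so $f \in u$. Therefore $u = u \vee e^- \equiv u \vee e^+ \subseteq v$, and
induction on $|v-u|$ gives $u \equiv v$.
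\end{proof}

\begin{lemma}\label{L:force}
If $\gamma \in \Con L$ collapses a point $e$ of color $c$, then it collapses
every point of color at most $c$.
\end{lemma}

\begin{proof}
First, let $c \in Q$, say $c \in Q_0$. Then $e=(c,2)$ is the only point of
color~$c$. For $q<c$, join both sides of $e^- \equiv e^+$ with
$(\set{q,c},R,\es)$ to get
\[
   (\set{q,c},R,\es) \equiv (\set{q,c},R,\set{q,c}).
\]
By Lemma~\ref{L:collapse}, $\gamma$ collapses $(q,2)$.

Second, let $c \notin Q$, say $c=p_0$ and $e=(x,0)$. By \eqref{E:pad}, there
are distinct isolated elements $d,d' \in Q-R$; name them so that $d \neq x$.
Then $\set{x} \vee \set{d} = Q$ in $T$. Join both sides of $e^- \equiv e^+$
with $(\set{d},R,\es)$ to get
\[
   (\set{d},R,\es) \equiv (Q,R,Q_0).
\]
So $\gamma$ collapses all the points of color at most $p_0$, except possibly
$(d,0)$. In particular, it collapses $(r,0)$ for $r \in R$. The same argument,
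with $r$ and $d'$ in place of $x$ and $d$, shows that it collapses $(d,0)$ as
well.
\end{proof}

\subsection{The congruence lattice}
For $I \in \Dn P$, let $\theta_I$ be the equivalence relation on $L$ under
which two elements are equivalent if they contain the same points with colors
outside $I$.

\begin{theorem}\label{T:con}
The map $I \mapsto \theta_I$ is an isomorphism of $\Dn P$ onto $\Con L$.
\end{theorem}

\begin{proof}
Meets are intersections, so $\theta_I$ is compatible with them. For joins, we
use the notation of Lemma~\ref{L:lattice}. We have to show that the points of
$(Z_0,Z_1,W)$ with colors outside $I$ are determined by the points of the two
joinands with colors outside $I$. For a color $p_i \notin I$, this is clear
from $Z_i = X_i \vee X_i'$. For $q \in Q$, we have $q \in W$ exactly when both
of the following hold:
\begin{itemize}
\item $q \in Z_i$ for every $i$ with $q<p_i$;
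\item $Z_i$ is large for every $i$ with $q<p_i$, or $q \leq y$ for some
$y \in Y \cup Y'$.
\end{itemize}
Indeed, for $q \in R$ this restates \eqref{E:join}. For $q \in Q_i-R$, it
follows from \eqref{E:join} because, by (a), $q \in Z_i$ already makes
$Z_{1-i}$ large. The two conditions involve only points of color at least $q$,
and if $q \notin I$, then all these colors are outside $I$. So $\theta_I$ is a
congruence.

The congruence $\theta_I$ collapses exactly the points with colors in $I$.
Hence $\theta_I \leq \theta_J$ is equivalent to $I \subseteq J$. Finally, let
$\gamma \in \Con L$. By Lemma~\ref{L:force}, there is a down-set $I$ such that
$\gamma$ collapses exactly the points with colors in $I$. By
Lemma~\ref{L:collapse}, $\gamma=\theta_I$.
\end{proof}

\subsection{The principal congruences}

\begin{theorem}\label{T:princ}
If $\theta_I$ is principal, then $I=\es$, or $I=P$, or $I=\dn p$ for some
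$p \in P$.
\end{theorem}

\begin{proof}
Let $I \neq \es$. Then $\theta_I=\con(u,v)$ for some
$u=(X_0,X_1,Y) < v=(X_0',X_1',Y')$. Let $\Delta$ be the set of the colors of
the points of $v-u$. Since $u \equiv v \pmod{\theta_J}$ means that
$\Delta \subseteq J$, Theorem~\ref{T:con} gives $I=\dn\Delta$. Up to symmetry,
there are three cases.

\emph{Case 1: $X_0 \neq X_0'$ and $X_1 \neq X_1'$.}
Then $p_0,p_1 \in \Delta$, so $I=P$.

\emph{Case 2: $X_0=X_0'$ and $X_1=X_1'$.}
Since $Y \neq Y'$, one of $X_0'$, $X_1'$ is small by~(c). By \eqref{E:small},
$\Delta=Y'-Y$ is a chain. So $I=\dn p$, where $p$ is its largest element.

\emph{Case 3: $X_0 \neq X_0'$ and $X_1=X_1'$.}
We show that $Y'-Y \subseteq Q_0$, which gives $I=\dn p_0$. If
$X_1 \subseteq R$, then $Y' \subseteq C(X_0',R) \subseteq Q_0$. If
$X_1 \nsubseteq R$, then $X_0$ and $X_0'$ are large by (a), so $X_0=R$ and
$X_0'=Q$. Applying (a) to $v$ once more, we see that $X_1$ is large, so
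$X_1=Q$. By (c) and \eqref{E:C}, $Y'-Y=Q-Q_1 \subseteq Q_0$.
\end{proof}

\section{Proving Theorem~\ref{T:parts}(i)}\label{S:proof}

Let $D$ have at most two dual atoms, so that $\Ji(D)$ has at most two maximal
elements. If it has fewer than two, add new elements, comparable with no
others, until there are exactly two maximal elements, $p_0$ and $p_1$. Then add
four more new elements, two below $p_0$ only and two below both $p_0$ and
$p_1$, with no further comparabilities. The resulting ordered set $P$ satisfies
\eqref{E:pad}, and the set $N=P-\Ji(D)$ of all the new elements is a down-set
of $P$.

Let $L$ be the lattice of Definition~\ref{D:L} for this $P$, and let
$K=L/\theta_N$. The length of $K$ does not exceed that of $L$, so it is at most
$10$. By Theorem~\ref{T:con}, the congruences of $K$ correspond to the
down-sets $J \supseteq N$ of $P$, and $J \mapsto J-N$ yields
\[
   \Con K \cong \Dn \Ji(D) \cong D.
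\]

Let $u,v \in L$ and $\con(u,v)=\theta_I$. The principal congruence of $K$
generated by the images of $u$ and $v$ corresponds to
$\theta_I \vee \theta_N=\theta_{I \cup N}$, and so to the down-set $I-N$ of
$\Ji(D)$. Now apply Theorem~\ref{T:princ}. If $I=\es$, or if $I=\dn p$ with
$p \in N$, then $I-N=\es$. If $I=P$, then $I-N=\Ji(D)$. If $I=\dn p$ with
$p \in \Ji(D)$, then $I-N$ is the down-set of $\Ji(D)$ generated by $p$. Thus
every principal congruence of $K$ is $\zero$, $\one$, or join-irreducible, and
$K$ is a minimal representation of $D$.

This completes the proof of Theorem~\ref{T:parts}, and with it that of
Theorem~\ref{T:main}. \qed

\begin{thebibliography}{9}

\bibitem{Day}
A. Day,
\emph{Doubling constructions in lattice theory},
Canad. J. Math. \textbf{44} (1992), 252--269.

\bibitem{FJN}
R. Freese, J. Je\v{z}ek, and J.\,B. Nation,
\emph{Free Lattices},
Mathematical Surveys and Monographs, vol.~42,
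Amer. Math. Soc., Providence, RI, 1995.

\bibitem{G13}
G. Gr\"atzer,
\emph{The order of principal congruences of a bounded lattice},
Algebra Universalis \textbf{70} (2013), 95--105.

\bibitem{G17}
G. Gr\"atzer,
\emph{Characterizing representability by principal congruences for finite
distributive lattices with a join-irreducible unit element},
Acta Sci. Math. (Szeged) \textbf{83} (2017), 415--431; arXiv:2104.14048.

\bibitem{CFL3}
G. Gr\"atzer,
\emph{The Congruences of a Finite Lattice. A ``Proof-by-Picture'' Approach},
third edition, Birkh\"auser, 2023. Introduction and Part~I: arXiv:2104.06539.

\bibitem{GL19}
G. Gr\"atzer and H. Lakser,
\emph{Minimal representations of a finite distributive lattice by principal
congruences of a lattice},
Acta Sci. Math. (Szeged) \textbf{85} (2019), 69--96; arXiv:2104.14693.

\bibitem{GS62}
G. Gr\"atzer and E.\,T. Schmidt,
\emph{On congruence lattices of lattices},
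Acta Math. Acad. Sci. Hungar. \textbf{13} (1962), 179--185.

\end{thebibliography}
\end{document}
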